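\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newenvironment{proof}{\noindent \emph{Proof.}\ }{\hfill $\Box$\vspace{1em}}
\newenvironment{proofcl}{\noindent \emph{Proof.}\ }{\hfill $\diamond$\vspace{1em}}

\newcommand{\C}{\mathcal C}
\newcommand{\cl}{\mathrm{cl}}

\title{Editing to path graphs is fixed-parameter tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Path graphs are the graphs that can be represented by intersecting paths in a tree. We show that one can decide in time $f(k_1+k_2+k_3)\,n^{O(1)}$ whether a graph can be turned into a path graph by at most $k_1$ vertex deletions, $k_2$ edge deletions and $k_3$ edge additions. So vertex deletion, edge deletion, completion and editing to path graphs are all fixed-parameter tractable. The same holds for directed path graphs.
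\end{abstract}

\section{Introduction}

Graphs are finite and simple, and $n$ denotes the number of vertices. A \emph{model} of a graph $G$ consists of a tree and, for each vertex $v$ of $G$, a subpath $P_v$ of that tree, such that two vertices are adjacent exactly when their paths share a node. The model is \emph{directed} if the edges of the tree are oriented so that every $P_v$ is a directed path. The graphs that have a model are the \emph{path graphs}, and those that have a directed model are the \emph{directed path graphs}. Both classes lie between interval graphs and chordal graphs, and both can be recognized in polynomial time~\cite{Gav78,MW86,Sch93,Bal25}. Panda~\cite{Pan99} found the forbidden induced subgraphs of directed path graphs. L\'ev\^eque, Maffray and Preissmann~\cite{LMP} found those of path graphs, which settled a problem of Renz~\cite{Ren70}.

Once the forbidden subgraphs of a class are known, one would like to destroy all their copies in a given graph with $k$ changes. Such a problem is \emph{fixed-parameter tractable} if it can be solved in time $f(k)\,n^{O(1)}$. Cai~\cite{Cai96} showed that this is always the case when the list is finite. For infinite lists it can fail: vertex deletion to perfect graphs and to weakly chordal graphs is W[2]-hard~\cite{HHJKV}. The two classes that enclose path graphs were treated in a long series of papers. Tractability was proved for chordal completion~\cite{Cai96,KST99}, chordal deletion~\cite{Mar10} and chordal editing~\cite{CM16}, and for interval completion~\cite{VHPT09}, interval vertex deletion~\cite{CM15} and interval edge deletion~\cite{Cao16}. As far as we know, none of the corresponding problems has been shown to be tractable for path graphs or directed path graphs. We solve them all with one algorithm.

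\begin{theorem}\label{th:main}
Let $\C$ be the class of path graphs or the class of directed path graphs. There are a computable function $f$ and a deterministic algorithm with the following property. Given a graph $G$ and integers $k_1,k_2,k_3\ge 0$, in time $f(k_1+k_2+k_3)\,n^{O(1)}$ the algorithm turns $G$ into a member of $\C$ by at most $k_1$ vertex deletions, $k_2$ edge deletions and $k_3$ edge additions, or reports that this is impossible.
\end{theorem}

A large minimal non-chordal or non-interval graph is a long induced path with a few more vertices. Minimal non-path graphs may instead have arbitrarily large cliques, and may be forbidden for a reason of parity. In fact, vertex deletion to path graphs contains the odd cycle transversal problem~\cite{RSV04}. Given a graph $\Gamma$, take a clique $E(\Gamma)$ and a stable set $V(\Gamma)$, join them by incidence, and add $k+2$ pairwise non-adjacent vertices, each adjacent to all of $E(\Gamma)$. The result is $k$ vertex deletions away from a path graph exactly when $\Gamma$ is $k$ vertex deletions away from a bipartite graph.

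Our proof treats long paths and parity in the same way. Section~\ref{sec:sep} shows that two models of a graph can disagree only across a cut of rank at most one. Section~\ref{sec:forb} recalls the forbidden subgraphs. Section~\ref{sec:two} deduces that two solutions must meet a forbidden subgraph at nearly the same place, unless the graph has a cut of small rank. Section~\ref{sec:alg} recurses on such cuts.

The recursion follows the ``recursive understanding'' scheme of \cite{KT11,CCHPP16,LRSZ18}. Those papers use small edge or vertex cuts. Large cliques have no such cuts, so we use the cut-rank function of Oum and Seymour~\cite{OS06}. We also use iterative compression~\cite{RSV04}, and we keep several solutions at once, an idea close to the redundant solutions of~\cite{AMSZ19}.

\section{Separators in two models}\label{sec:sep}

For a set $K$ of vertices, $N(K)$ is the set of vertices outside $K$ with a neighbor in $K$. We say that $K$ is \emph{uniform on} a set $Y$ if every vertex of $K$ is adjacent to all of $Y$ or to none of $Y$.

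The \emph{cut-rank} $\rho_H(A)$ of a set $A\subseteq V(H)$ is the rank over $\mathrm{GF}(2)$ of the adjacency matrix between $A$ and $V(H)\setminus A$. The function $\rho_H$ is symmetric and submodular~\cite{OS06}. Adding one vertex to the graph, on either side, raises the rank of a cut by at most one. We say that $A$ \emph{separates} $P$ from $Q$ if $P\subseteq A$ and $Q\cap A=\emptyset$.

We will often use the Helly property: pairwise intersecting subpaths of a tree have a common node. The \emph{bag} of an edge $e$ of a model of $H$ is the set $S$ of vertices whose paths contain $e$. It is a clique. Removing $e$ leaves two subtrees, the \emph{sides} of $e$. The paths of each component $K$ of $H\setminus S$ cover a subtree $T_K$, which lies on one side.

\begin{lemma}\label{lem:sep}
Let $a,b$ be non-adjacent vertices of a path graph $H$. There is a set $S$ such that every model of $H$ has an edge with bag $S$ that has $a$ and $b$ on different sides. The components $K_a,K_b$ of $H\setminus S$ that contain $a,b$ satisfy $N(K_a)=N(K_b)=S$.
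\end{lemma}
\begin{proof}
Let $K_b$ be the component of $H\setminus(N(a)\cup\{a\})$ that contains $b$, and let $S=N(K_b)$. Then $S\subseteq N(a)$, which gives the second statement. In any model, let $e$ be the first edge of the path from $T_{K_a}$ to $T_{K_b}$. The path of each vertex of $S$ meets both subtrees, so it contains $e$. Any other vertex whose path contains $e$ would belong to $K_a$. This is impossible, because $e$ is not in $T_{K_a}$.
\end{proof}

The next lemma is a form of the dominance relation of Monma and Wei~\cite{MW86}.

\begin{lemma}\label{lem:side}
Let $S$ be the bag of an edge $e$ in a model of $H$, and let $K,K'$ be two components of $H\setminus S$ on the same side of $e$. Then $K$ is uniform on $N(K')$ or $K'$ is uniform on $N(K)$.
\end{lemma}
\begin{proof}
Root that side at its end of $e$, and let $t,t'$ be the top nodes of the disjoint subtrees $T_K,T_{K'}$. By symmetry we may assume that $t'$ is not an ancestor of $t$. Then $T_K$ contains no descendant of $t'$. For $s\in N(K')$, the path $P_s$ descends from $e$ to $t'$, and after that it visits only descendants of $t'$. So $P_s\cap T_K$ is the same for all $s\in N(K')$.
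\end{proof}

Now let $S$ be the bag of an edge in each of two models of $H$. In each model, call one side of this edge left and the other right. A component of $H\setminus S$ is \emph{fixed} if it is on the same side in both models, and \emph{flipped} otherwise; this is its \emph{status}. Two components with different statuses are on a common side in one of the models, so Lemma~\ref{lem:side} applies to them.

Say that $Y\subseteq S$ is \emph{closed} if every component $K$ of $H\setminus S$ is uniform on $Y$ or satisfies $N(K)\subseteq Y$. The smallest closed set $\cl(K)$ that contains $N(K)$ is obtained as follows. Start with $Y=N(K)$. While some component $L$ is not uniform on $Y$ and has $N(L)\not\subseteq Y$, add $N(L)$ to $Y$. We call $K$ and the components $L$ used in this process the \emph{generators} of $\cl(K)$. Each new set $N(L)$ meets an earlier one, so the neighborhoods of the generators form a connected family of sets. Hence a component that is uniform on each of them is uniform on $\cl(K)$.

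Let $Y$ be closed, and let $K$ be a component with $N(K)\subseteq Y$. Let $A(Y,K)$ be the union of $Y$, $K$, and all components that are not uniform on $Y$. Every edge that leaves this set starts in $Y$, and its complement is uniform on $Y$. Therefore
\begin{equation}\label{eq:split}
\rho_H(A(Y,K))\le 1 .
\end{equation}

\begin{lemma}\label{lem:flip}
Let $K,K'$ be components of $H\setminus S$ with different statuses. Then $K'$ is uniform on $\cl(K)$ or $K$ is uniform on $\cl(K')$. In particular, some set of cut-rank at most one separates $K$ from $K'$.
\end{lemma}
\begin{proof}
We first show that all generators of a closure have the same status. Suppose that $L$ is the first generator whose status differs from that of the earlier ones, and let $L_0$ be any earlier one. If $L$ is not uniform on $N(L_0)$, then $N(L)$ meets $N(L_0)$, and $L_0$ is uniform on $N(L)$ by Lemma~\ref{lem:side}. This gives $N(L)\subseteq N(L_0)$, so $L$ would not have been used. Thus $L$ is uniform on each $N(L_0)$, and hence on their union. Again $L$ would not have been used, a contradiction.

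Now suppose that the first statement of the lemma fails. Then $N(K')\subseteq\cl(K)$ and $N(K)\subseteq \cl(K')$, so the two closures are the same set $Y$. No generator of either closure is uniform on $Y$. Among all these generators choose $L$ with $|N(L)|$ maximum, say a generator of $\cl(K)$. Let $L'$ be a generator of $\cl(K')$. If $N(L')$ meets $N(L)$, then one of the two sets contains the other by Lemma~\ref{lem:side}, so $N(L')\subseteq N(L)$. The sets $N(L')$ form a connected family with union $Y$, so $N(L)=Y$. No $L'$ is uniform on $Y$, so by Lemma~\ref{lem:side} the component $L$ is uniform on every $N(L')$. Then $L$ is uniform on $Y$, a contradiction.

For the second statement, take $A(\cl(K),K)$ or the complement of $A(\cl(K'),K')$.
\end{proof}

\section{Forbidden induced subgraphs}\label{sec:forb}

A \emph{ribbon} is a sequence of distinct vertices, taken alternately from a clique and from a stable set, in which a \emph{clique vertex} and a \emph{stable vertex} are adjacent exactly when they are consecutive. A \emph{sun} is defined in the same way from a cyclic sequence with at least three clique vertices. It is \emph{odd} if the number of its clique vertices is odd.

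\begin{theorem}[\cite{LMP}]\label{th:lmp}
The minimal graphs that are not path graphs are eight graphs with fewer than $20$ vertices and the members of the following families.
\begin{itemize}
\item $F_0$: the \emph{holes}, that is, the chordless cycles of length at least four.
\item $F_5$ and $F_{10}$: a chordless path $v,x_1,\dots,x_r,v'$ and a triangle $z,c,c'$. The vertices $c,c'$ are adjacent to every $x_i$, and $z$ has no neighbor on the path. Each of $v,v'$ is adjacent to exactly one of $c,c'$. It is the same one in $F_5$ ($r\ge2$), and a different one in $F_{10}$ ($r\ge3$).
\item $F_{11}$ and $F_{12}$: an odd sun and two non-adjacent vertices $a,b$, both adjacent to all its clique vertices. In $F_{12}$, the vertex $b$ is also adjacent to one stable vertex.
\item $F_{13},\dots,F_{16}$: a ribbon $u_0,s_1,u_1,\dots,s_t,u_t$ with clique vertices $s_1,\dots,s_t$ ($t\ge 3$), and two non-adjacent vertices $a,b$, both adjacent to every $s_i$, with the following changes.
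In $F_{14}$, $t$ is odd and $b$ is adjacent to $u_0$ and $u_t$.
The graph $F_{13}$ is $F_{14}$ with $u_0$ adjacent to $s_2,\dots,s_t$ instead of $s_1$.
In $F_{15}$, $t$ is odd, $b$ is adjacent to $u_0$, and one more vertex is adjacent to $b$, to $u_t$ and to every $s_i$.
In $F_{16}$, $t$ is even, $a$ is adjacent to $u_0$, and $b$ is adjacent to $u_t$.
\end{itemize}
\end{theorem}

\begin{theorem}[\cite{CGLT10}]\label{th:dir}
A path graph is a directed path graph if and only if it has no induced odd sun.
\end{theorem}

From now on, $\C$ is one of the two classes of Theorem~\ref{th:main}. An \emph{obstruction} is a graph listed in Theorem~\ref{th:lmp} or, when $\C$ is the class of directed path graphs, an odd sun. Thus a graph is in $\C$ exactly when none of its induced subgraphs is an obstruction. A \emph{modulator} of $G$ is a set $X$ with $G\setminus X\in\C$.

An obstruction is \emph{large} if it has at least $20$ vertices. We divide a large obstruction into a sequence, called its \emph{thread}, and at most five \emph{special} vertices. At most two special vertices are called \emph{anchors}.
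\begin{itemize}
\item In a hole, one vertex is special and the remaining path is the thread. There is no anchor.
\item In $F_5$ and $F_{10}$, the thread is $x_1,\dots,x_r$. The anchors are $z$ and $c$.
\item In $F_{11}$, $F_{12}$ and an odd sun, the thread is the ribbon obtained by removing one stable vertex from the sun (in $F_{12}$, the neighbor of $b$). In $F_{13},\dots,F_{16}$, the thread is the ribbon $s_1,u_1,\dots,u_{t-1},s_t$. The anchors are $a$ and $b$, except that an odd sun has none.
\end{itemize}
When the thread is a ribbon, it begins and ends with clique vertices, and we have:
\begin{equation}\label{eq:special}
\parbox{0.85\textwidth}{If the first and last vertices of the thread are ignored, every special vertex is adjacent either to no vertex of the thread or to exactly its clique vertices.}
\end{equation}

An \emph{$\ell$-labeled graph} $J$ is a graph whose vertices carry labels from $\{1,\dots,\ell\}$. Let $R$ be a graph with given vertex subsets $N_1,\dots,N_\ell$. We write $R\oplus J$ for the graph obtained from the disjoint union of $R$ and $J$ by joining each vertex with label $i$ to all of $N_i$.

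\begin{lemma}\label{lem:small}
There is a computable increasing function $h$ with the following property. Let $J$ be an $\ell$-labeled induced subgraph of an obstruction. Then there is an $\ell$-labeled graph $J'$ with at most $h(\ell)$ vertices such that, for all $R,N_1,\dots,N_\ell$, we have $R\oplus J\in\C$ if and only if $R\oplus J'\in\C$.
\end{lemma}
\begin{proof}
The class $\C$ is defined by a sentence of monadic second-order logic with quantification over vertices and vertex sets. Indeed, to say that an obstruction is present, one quantifies over the special vertices and over the vertex set of the thread, or over its clique part and its stable part. Being a path or a cycle is expressed by degrees and connectivity, and parity is expressed by coloring the stable vertices alternately. Let $r$ be the quantifier rank of this sentence. The \emph{$r$-type} of a graph with unary predicates is the set of sentences of rank at most $r$ that it satisfies.

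We use three standard facts~\cite{Mak04}. The number of $r$-types is bounded by a computable function of the number of predicates. The $r$-type of a disjoint union is determined by the $r$-types of its parts. After a quantifier-free redefinition of the edges and predicates, the new $r$-type is determined by the old one. In particular, whether $R\oplus J$ is in $\C$ depends on $J$ only through its $r$-type.

Build $J$ one vertex at a time, first the special vertices and then the others in the order of the thread. Besides its label, give each vertex already built one of $20$ temporary colors, so that vertices of the same color have the same neighbors among the vertices still to come. It suffices to use one color for each special vertex, one for the latest vertex of the thread, one for the earlier clique vertices, and one for the rest. (If the obstruction is not large, give every vertex its own color.) Each step adds a labeled vertex, joins it to some color classes, and recolors some classes. So the $r$-type after a step is determined by the step and by the $r$-type before it. Whenever an $r$-type occurs twice, omit the steps between the two occurrences. This leaves a computably bounded number of steps, and they build a graph $J'$ with the same $r$-type as $J$.
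\end{proof}

\section{Two modulators of an obstruction}\label{sec:two}

A \emph{window} of a large obstruction is an interval of its thread, divided into a non-empty \emph{left half}, one vertex called the \emph{center}, and a non-empty \emph{right half}. When the thread is a ribbon, we require that a window begin and end with clique vertices.

\begin{lemma}\label{lem:two}
Let $O$ be a large obstruction induced in a graph $G$. Let $U$ and $X$ be modulators of $G$, where $X$ contains no anchor of $O$. Let $\omega_1,\dots,\omega_m$ be disjoint windows, listed in the order of the thread, that avoid $U\cup X$ and satisfy:
\begin{itemize}
\item[\rm(i)] every vertex of $U\cap V(O)$ lies on the thread between $\omega_1$ and $\omega_m$;
\item[\rm(ii)] for each $i<m$, the part of the thread between $\omega_i$ and $\omega_{i+1}$ avoids $U$ or avoids $X$.
\end{itemize}
Then, in $H=G\setminus(U\cup X)$, some set of cut-rank at most one separates a half of one window from a half of another.
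\end{lemma}
\begin{proof}
Suppose that there is no such set. Since $U$ meets $O$, we have $m\ge2$. Let $M$ be a model of $G\setminus U$ and $M'$ a model of $G\setminus X$, both directed if $\C$ is the class of directed path graphs. Each of them restricts to a model of $H$. The anchors belong to $H$.

\medskip
\emph{Case 1: the thread is a path.}
Let $L_i,p_i,R_i$ be the left half, the center and the right half of $\omega_i$. Apply Lemma~\ref{lem:sep} in $H$ to the two neighbors of $p_i$ on the thread. We get a set $S_i$, an edge $e_i$ of $M$ and an edge $e_i'$ of $M'$. The path of any common neighbor of these two vertices contains the edge; in particular $p_i\in S_i$. In both models, call left the side of $L_i$ and right the side of $R_i$.

A vertex whose path contains $e_i$ or $e'_i$ is $p_i$ or a neighbor of $p_i$. So every other window $\omega_j$ avoids $S_i$ and lies in one component of $H\setminus S_i$. This component is fixed, for otherwise Lemma~\ref{lem:flip} would separate it from $L_i$.

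Say that $\omega_i$ \emph{precedes} $\omega_j$ in $M$ if $\omega_j$ is on the right of $e_i$ and $\omega_i$ is on the left of $e_j$, and define the same in $M'$. By the previous paragraph, this relation is the same in both models. If the part of the thread between $\omega_i$ and $\omega_{i+1}$ avoids $U$, then it connects $R_i$ to $\omega_{i+1}$ and $L_{i+1}$ to $\omega_i$, and so $\omega_i$ precedes $\omega_{i+1}$ in $M$. The same holds for $X$ and $M'$. By (ii), $\omega_i$ precedes $\omega_{i+1}$ for all $i<m$.

If $\omega_i$ precedes $\omega_j$, then the right side of $e_j$ is a proper subtree of the right side of $e_i$. When $O$ is a hole, (i) shows in the same way that $\omega_m$ precedes $\omega_1$, which is absurd. So $O$ is $F_5$ or $F_{10}$.

In $M$, let $\Lambda=P_c\cap P_{c'}$. This path contains $e_1,\dots,e_m$ in this order. By the Helly property, $P_z$ and $P_{x_1}$ meet $\Lambda$. The vertex $v$ is adjacent to only one of $c,c'$, so $P_{x_1}$ also meets $P_c$ or $P_{c'}$ outside $\Lambda$. Hence $P_{x_1}$ contains an end of $\Lambda$. By (i), the vertices $x_1,\dots,p_1$ are all present in $M$, and their paths cover the part of $\Lambda$ on the left of $e_1$. As $z$ is adjacent to none of them, $z$ is on the right of $e_1$. Likewise $z$ is on the left of $e_m$. So, for some $i$, the path $P_z$ contains a node $y$ of $\Lambda$ between $e_i$ and $e_{i+1}$.

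The part of the thread from $p_i$ to $p_{i+1}$ must meet $U$, since otherwise its paths would cover $y$. By (ii) it avoids $X$. So in $M'$ its paths cover the part of $P_c$ between $e_i'$ and $e'_{i+1}$. Since $z$ is adjacent to $c$, it lies on the left of $e_i'$ or on the right of $e'_{i+1}$. By symmetry we may assume the former.

Let $K_z$, $K$ and $K'$ be the components of $H\setminus S_i$ that contain $z$, $R_i$ and $\omega_{i+1}$. Then $K_z$ is flipped, while $K$ and $K'$ are fixed. In $M$, the subtree $T_{K'}$ contains $e_{i+1}$ and avoids $y$. So the path of every vertex of $N(K')$ passes through $y$, which gives $N(K')\subseteq N(z)\cap S_i$. In particular $p_i\notin N(K')$, so $K'\ne K$.

We have $\cl(K)=N(K)=S_i$. The component $K_z$ is not uniform on $S_i$, because $z$ is adjacent to $c$ and not to $p_i$. By Lemma~\ref{lem:flip}, $K$ is uniform on $Y=\cl(K_z)$. Since $N(K')\subseteq Y$, the set $A(Y,K')$ is defined, and it separates $\omega_{i+1}$ from $R_i$. By~(\ref{eq:split}) this is a contradiction.

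\medskip
\emph{Case 2: the thread is a ribbon.}
Let $E$ be the set of clique vertices of the windows. We need a clique $S\supseteq E$ of $H$, and edges $e,f$ of $M$ and $e',f'$ of $M'$, with two properties. In the restrictions to $H$, both $e$ and $e'$ have bag $S$. In each model, the paths of all clique vertices of the thread that are present contain $f$, respectively $f'$.

If $O$ has anchors $a,b$, we apply Lemma~\ref{lem:sep} to them in $H$, and take $f=e$ and $f'=e'$. Otherwise $O$ is an odd sun and the models are directed. In a directed model, any node can be replaced by an arc that receives the entering arcs at its tail and sends the leaving arcs from its head. All paths through the node are then made to use this arc. So, by the Helly property, we can give any clique a common edge. We do this for a maximal clique $S\supseteq E$ of $H$, and for the clique vertices of the thread that are present.

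In each model, the paths of $E$ have a common subpath, which contains both chosen edges. The path of a stable vertex of a window misses this subpath and lies beyond one of its two ends. So $e$ and $f$ divide the stable vertices of the windows in the same way, and so do $e'$ and $f'$.

Number the stable vertices of the thread $u_1,u_2,\dots$ in order. Call a pair $u_i,u_j$ \emph{regular} in $M$ if they are on the same side of $f$ exactly when $i\equiv j \pmod 2$, and define the same in $M'$. If $u_i,u_{i+1}$ and their three neighbors on the thread are present in a model, then the pair $u_i,u_{i+1}$ is regular in it. This follows from Lemma~\ref{lem:side}, applied to these five vertices. Regularity is transitive. So any two stable vertices of one window are regular in both models, and their components in $H\setminus S$ have the same status.

\begin{claim}\label{cl:status}
The components of all stable vertices of the windows have the same status.
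\end{claim}
\begin{proofcl}
Otherwise, two stable vertices $u,u'$ in different windows $\omega,\omega'$ lie in components $K,K'$ with different statuses. By Lemma~\ref{lem:flip} and symmetry, we may assume that $K'$ is uniform on $Y=\cl(K)$. Let $A=A(Y,K)$.

The two neighbors of $u$ on the thread are in $Y$. If a stable vertex of $\omega$ has both its neighbors in $Y$, then the next stable vertex of $\omega$, in either direction, is adjacent to exactly one of them. Its component is then not uniform on $Y$, so it lies in $A$ and its two neighbors lie in $Y$. Hence $\omega\subseteq A$.

We have $u'\notin A$. A stable vertex of $\omega'$ outside $A$ is uniform on $Y$ and is not adjacent to the clique vertices of $\omega$. So it has no neighbor in $Y$, and its two neighbors on the thread lie in $S\setminus Y$. A stable vertex with a neighbor in $S\setminus Y$ is outside $A$. Hence $\omega'\cap A=\emptyset$. By~(\ref{eq:split}) this contradicts our assumption.
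\end{proofcl}

By Claim~\ref{cl:status}, a pair of stable vertices of the windows is regular in $M$ if and only if it is regular in $M'$. By (ii), a pair taken from two consecutive windows is regular in one of the models, and so in both. Thus a stable vertex $u$ of $\omega_1$ and a stable vertex $u'$ of $\omega_m$ form a regular pair in $M$. We use this to build a model of $O$.

Let $s$ be the vertex that follows $u$ on the thread, and $s'$ the vertex that comes just before $u'$. Let $O^\circ$ be obtained from $O$ by removing the part of the thread strictly between $s$ and $s'$. By (i), $M$ restricts to a model of $O^\circ$. Let $\Lambda=P_s\cap P_{s'}$, which contains $f$. By~(\ref{eq:special}), every vertex of $O^\circ$ other than $u,u',s,s'$ is adjacent to both of $s,s'$ or to neither. In the first case its path meets $\Lambda$, and in the second case it does not. The path $P_u$ meets $P_s$ beyond one end of $\Lambda$. Remove from $P_s$ its part beyond the other end, and shorten $P_{s'}$ similarly with respect to $u'$. No adjacency changes.

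For each missing stable vertex, attach a new leaf to an end of $\Lambda$, and let this leaf be its path. Use the two ends alternately, starting with the end away from $u$. Since the pair $u,u'$ is regular, the last leaf is at the end away from $u'$. Give each missing clique vertex the path made of $\Lambda$ and the leaves of its two stable neighbors. Finally, extend $P_s$ to the first leaf and $P_{s'}$ to the last one. By~(\ref{eq:special}), the result is a model of $O$. If $M$ is directed, orienting the new edges along $\Lambda$ keeps it directed. So $O\in\C$, a contradiction.
\end{proof}

\section{Modification algorithm}\label{sec:alg}

We solve a slightly more general problem. An \emph{instance} consists of a graph $G$, three budgets $k_1,k_2,k_3$, and a set of \emph{active} vertices. An \emph{operation} deletes an active vertex, or deletes or adds an edge between two active vertices. A \emph{solution} is a set $Z$ of operations, within the budgets, such that the resulting graph $G^Z$ is in $\C$. Let $T(Z)$ be the set of vertices involved in the operations of $Z$. Throughout, $k\ge1$ is an upper bound on $k_1+k_2+k_3$, so $|T(Z)|\le 2k$.

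We speak of a \emph{deletion instance} when $k_2=k_3=0$. A deletion instance is \emph{$j$-prepared} if it comes with $j$ pairwise disjoint modulators $X_1,\dots,X_j$, each consisting of at most $2k$ inactive vertices. Below, \emph{efficiently} means in time $g(k)\,n^{O(1)}$ for some computable function $g$.

\begin{lemma}\label{lem:alg}
All $3$-prepared instances can be solved efficiently. Moreover, if all deletion instances can be solved efficiently, then so can all instances.
\end{lemma}
\begin{proof}
\setcounter{claim}{0}
We prove both statements together. With $h$ as in Lemma~\ref{lem:small}, put
\[
\gamma=8k+2,\qquad \beta=2^\gamma+8k,\qquad \eta=\beta+h(2^{\gamma+\beta}).
\]
We define below a computable number $\tau$ that depends only on $k$, and we put $q=2k\tau+1$. If there are fewer than $q$ active vertices, we try all sets of at most $k$ operations. Otherwise we will efficiently find an active vertex that can be made inactive without changing the answer. Repeating this at most $n$ times proves the lemma.

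A \emph{piece} is a set $\Pi$ with $\rho_G(\Pi)\le\gamma$ that contains at least $q$ active vertices. We start with the piece $\Pi=V(G)$. Whenever we find a piece strictly contained in $\Pi$, we restart with it. This happens at most $n$ times.

The sets $N(y)\cap \Pi$ with $y\notin\Pi$ take at most $2^\gamma$ values $N_1,N_2,\dots$. We say that $y$ has \emph{class} $i$ if $N(y)\cap\Pi=N_i$. A \emph{tuple} is a sequence $t=(t_1,\dots,t_j)$ of at most $2k$ distinct active vertices of $\Pi$; we also write $t$ for the set of its entries. A \emph{pattern} for $t$ is a graph $J$ in which each vertex is labeled by a class or by a position in $t$. We put
\[
G(t,J)=G[\Pi\setminus t]\oplus J,
\]
where a vertex labeled by class $i$ is joined to $N_i\setminus t$, and a vertex labeled by position $i$ is joined to the neighbors of $t_i$ in $\Pi\setminus t$. A pattern is \emph{small} if it has at most $\eta$ vertices.

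The \emph{signature} of $t$ records its length, which entries are adjacent to each other, which entries belong to which sets $N_i$, and which small patterns $J$ satisfy $G(t,J)\in\C$. It can be computed efficiently. We let $\tau$ be a computable upper bound, depending only on $k$, on the number of signatures.

\begin{claim}\label{cl:exch}
Let $Z$ be a solution, let $t$ be an ordering of $T(Z)\cap\Pi$, and let $t'$ be a tuple with the same signature. Then replacing each $t_i$ by $t'_i$ in the operations of $Z$ gives a solution $Z'$.
\end{claim}
\begin{proofcl}
Let $\varphi$ fix every vertex outside $\Pi$ and send $t_i$ to $t_i'$. Since the signatures are equal, $\varphi$ is an isomorphism from $G\setminus(\Pi\setminus t)$ to $G\setminus(\Pi\setminus t')$. So $Z'$ has the same number of operations of each kind as $Z$. Moreover, there is one pattern $J_0$ such that $G^Z=G(t,J_0)$ and $G^{Z'}=G(t',J_0)$.

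Suppose that $G^{Z'}$ contains an obstruction, and let $J$ be the part of it that lies in $J_0$. Then $G(t',J)\notin\C$. There are at most $2^\gamma+2k$ labels, so Lemma~\ref{lem:small} gives a small pattern $J'$ equivalent to $J$. We get successively $G(t',J')\notin\C$, $G(t,J')\notin\C$ and $G(t,J)\notin\C$. But $G(t,J)$ is an induced subgraph of $G^Z$, a contradiction.
\end{proofcl}

Next we generate a bounded list of tuples by a recursive procedure, which we start on the empty tuple. When called on $t$, it adds $t$ to the list. If $t$ has fewer than $2k$ entries, it then performs the following steps for every small pattern $J$ such that $G^*=G(t,J)$ is not in $\C$.

\begin{enumerate}
\item Delete vertices of $G^*$ as long as the graph stays outside $\C$. What remains is an obstruction $O$. If $O$ is not large, let $W=V(O)$ and go to Step~5. Otherwise find its special vertices and its thread by trying all possibilities for the special vertices.

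\item Look for a modulator $X$ of $G^*$ with $|X|\le 2k$ that contains no anchor of $O$. If the instance is $3$-prepared, try only the subsets of $V(J)\cup((X_1\cup X_2\cup X_3)\cap\Pi)$. Otherwise use the assumed algorithm for deletion instances on $G^*$, with the anchors as the only inactive vertices. If no $X$ is found, let $W$ be the set of special vertices and go to Step~5.

\item Removing $X\cup V(J)$ from the thread leaves at most $2k+\eta+1$ intervals, which we call \emph{segments}. They lie in $\Pi\setminus t$. In each segment with at least $4q+6$ active vertices, choose two disjoint windows as follows. In a ribbon, first discard a stable vertex at either end of the segment, if there is one. Take the shortest initial interval that has $2q+1$ active vertices, and in a ribbon extend it by one vertex if it ends with a stable vertex. Its center is its $(q+1)$-th active vertex. Choose the second window symmetrically at the other end. Let $W$ be the set of vertices of $O$ that do not lie between the two windows of a segment.

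\item For every two halves $P,Q$ of different windows, minimize $\rho_G(\Pi')$ subject to $P\subseteq\Pi'\subseteq\Pi\setminus Q$. This is submodular minimization, so it takes polynomial time~\cite{GLS81}. Every half has at least $q$ active vertices. So if the minimum is at most $\gamma$, we have a smaller piece, and we restart.

\item For each active vertex $w$ in $W\cap(\Pi\setminus t)$, call the procedure on $t$ extended by $w$.
\end{enumerate}

Step~5 makes at most $5+(2k+\eta+1)(4q+6)$ calls, and the recursion has depth at most $2k$. So the procedure runs efficiently. From now on we assume that it ends without a restart.

\begin{claim}\label{cl:list}
For every inclusionwise minimal solution $Z$, some ordering of $T(Z)\cap\Pi$ is in the list.
\end{claim}
\begin{proofcl}
Let $t$ be a tuple in the list whose entries form a proper subset of $T(Z)\cap\Pi$, and let $U=(T(Z)\cap\Pi)\setminus t$. It suffices to show that the call on $t$ extends $t$ by a vertex of $U$.

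Let $G_0$ be obtained from $G$ by those operations of $Z$ that involve no vertex of $U$. These operations involve no vertex of $\Pi\setminus t$. By the minimality of $Z$, the graph $G_0$ contains an obstruction $O_0$. Since $G_0\setminus U=G^Z\setminus U$, the set $U$ is a modulator of $G_0$.

From each class that has a vertex outside $T(Z)$, pick one such vertex, and let $D$ be the set of the vertices picked. Let $B$ consist of $D$, the entries of $t$ that are still in $G_0$, and, if the instance is $3$-prepared, the vertices of $(X_1\cup X_2\cup X_3)\setminus\Pi$. Then $|B|\le\beta$. Let $R=G_0[(\Pi\setminus t)\cup B]$, and let $J_1$ be the part of $O_0$ outside $R$. Label each vertex of $J_1$ by its class and by its neighborhood in $B$ in the graph $G_0$. This uses at most $2^{\gamma+\beta}$ labels, and it makes $R\oplus J_1$ an induced subgraph of $G_0$ that contains $O_0$.

Let $J_1'$ be given by Lemma~\ref{lem:small}, and let $G^*=R\oplus J_1'$. Then $G^*=G(t,J)$ for a small pattern $J$ with vertex set $B\cup V(J_1')$. Applying Lemma~\ref{lem:small} to $R$ and to $R\setminus U$ shows that $G^*\notin\C$ and that $U$ is a modulator of $G^*$. In the same way, if the instance is $3$-prepared, then $X_1,X_2,X_3$ are modulators of $G^*$.

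Consider the steps performed for this pattern, and suppose that $U\cap W=\emptyset$. Since $U$ meets $O$, the obstruction $O$ is large. The set $W$ contains all special vertices, so $U$ contains no anchor. Therefore Step~2 succeeds: in general $U$ is a possible choice for $X$, and in a $3$-prepared instance one of $X_1,X_2,X_3$ avoids the anchors. Every vertex of $U\cap V(O)$ lies between the two windows of a segment. The part of the thread between the two windows of a segment avoids $X$, and every other part between consecutive windows avoids $U$. So Lemma~\ref{lem:two} applies to $G^*$. It gives a set of cut-rank at most one in $G^*\setminus(U\cup X)$ that separates a half $P$ of one window from a half $Q$ of another.

Let $G'$ be the subgraph of $G$ induced by $\Pi$ and one vertex of each class, including all of $D$. Then $\rho_{G'}$ and $\rho_G$ agree on all subsets of $\Pi$. The set $((\Pi\setminus t)\cup D)\setminus(U\cup X)$ induces the same graph in $G'$ and in $G^*$. Every other vertex of $G'$ is in $T(Z)\cup X$, so there are at most $4k$ of them. Hence some set $A$ with $\rho_{G'}(A)\le 4k+1$ separates $P$ from $Q$ in $G'$. Write $\rho$ for $\rho_{G'}$ and $\overline A$ for $V(G')\setminus A$. Submodularity gives
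\begin{eqnarray*}
\rho(\Pi\cap A)+\rho(\Pi\cup A)&\le&\rho(\Pi)+\rho(A),\\
\rho(\Pi\cap \overline A)+\rho(\Pi\cup \overline A)&\le&\rho(\Pi)+\rho(A),\\
\rho(\Pi)&\le&\rho(\Pi\cup A)+\rho(\Pi\cup \overline A).
\end{eqnarray*}
Adding these inequalities, we get
\[
\rho(\Pi\cap A)+\rho(\Pi\cap\overline A)\le\rho(\Pi)+2\rho(A)\le \gamma+8k+2=2\gamma .
\]
So one of $\Pi\cap A$ and $\Pi\cap\overline A$ has cut-rank at most $\gamma$ in $G$. Step~4 would then have caused a restart, a contradiction. Thus $U$ meets $W$, and Step~5 extends $t$ by a vertex of $U$.
\end{proofcl}

For each signature that occurs in the list, keep one tuple with that signature. By Claims~\ref{cl:exch} and~\ref{cl:list}, if there is a solution, then there is a solution $Z$ such that $T(Z)\cap \Pi$ is the set of entries of a kept tuple. The kept tuples contain at most $2k\tau<q$ vertices in all. So some active vertex of $\Pi$ is in none of them, and it can be made inactive.
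\end{proof}

\paragraph*{Proof of Theorem~\ref{th:main}}
We show that $j$-prepared instances can be solved efficiently for $j=3,2,1,0$ in turn. For $j=3$ this is Lemma~\ref{lem:alg}. Let $j<3$, and consider a $j$-prepared instance with active vertices $v_1,\dots,v_p$. Put $G_i=G\setminus\{v_{i+1},\dots,v_p\}$. We solve $G_0,G_1,\dots,G_p=G$ in this order. If some $G_i$ has no solution, then neither has $G$.

The graph $G_0$ has no active vertex, so we only need to test whether it is in $\C$. Suppose that we have a set of at most $k_1$ active vertices that is a modulator of $G_{i-1}$. Adding $v_i$ to it gives a modulator $X$ of $G_i$ with $|X|\le k+1\le 2k$. It consists of active vertices, so it is disjoint from $X_1,\dots,X_j$. For each $X'\subseteq X$ with $|X'|\le k_1$, delete $X'$, decrease the budget by $|X'|$, and make the vertices of $X_{j+1}=X\setminus X'$ inactive. This gives at most $2^{k+1}$ instances, all $(j+1)$-prepared. The graph $G_i$ has a solution if and only if one of these instances has one, and in that case we obtain a solution for $G_i$ by adding $X'$. So $j$-prepared instances can be solved efficiently.

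The $0$-prepared instances are exactly the deletion instances. By the second statement of Lemma~\ref{lem:alg}, all instances can be solved efficiently. The theorem is the case where every vertex is active. \hfill $\Box$

\section{Concluding remarks}

The exponent of $n$ in Theorem~\ref{th:main} is an absolute constant, but the function $f$ is very large, because it depends on the number of $r$-types in Lemma~\ref{lem:small}. We do not know whether a running time of $2^{O(k)}n^{O(1)}$ is possible, or whether the problems have polynomial kernels.

The proof also applies to any class obtained from $\C$ by forbidding finitely many more induced subgraphs. One adds these graphs to the obstructions and raises the constant $20$ above their orders. It does not cover rooted path graphs, for which the tree must be oriented away from a root. That class would need its own version of Lemma~\ref{lem:two}.

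\end{document}
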